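# Good actions of the face monoid on a Kac–Moody building

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mokler found two "good" actions of the face monoid of a Kac–Moody group on its building and asked for all of them. We show that his actions are the least and the greatest good action. We classify all good actions for every hyperbolic type and for almost all simply laced types. We also give conditions on the Dynkin diagram under which the number of good actions is one, finite, or $2^{\aleph_0}$.

## 1. Results

Let $A=(a_{st})_{s,t\in S}$ be a symmetrizable generalized Cartan matrix, with Weyl group $W$, Kac–Moody group $G$, building $\Omega$ and face monoid $\widehat G$ as in [M1]. An action of $\widehat G$ on $\Omega$ extending that of $G$ is *good* if it preserves the order and the stabilizer of each standard parabolic subgroup is the corresponding standard parabolic submonoid.

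The main theorem of [M2] identifies such actions with certain actions on the Coxeter complex. That paper constructs two good actions, observes that they differ in general, and leaves open the determination of all good actions. The sequel [M3] gives an algebro-geometric model of the first action and restates the problem. I know of no later result on it.

### Notation

We identify $S$ with the simple reflections and with the nodes of the diagram, and write $k$ for $\{k\}$. A set $X\subseteq S$ is *spherical* if $W_X$ is finite. The union of its nonspherical components is $X^\infty$, and $X$ is *special* if $X=X^\infty$. Put
$$X^\perp=\{s: a_{st}=0\text{ for all }t\in X\},\qquad X^*=(X^\perp)^\infty,\qquad \overline X=(X^*)^\perp .$$
The closure $X\mapsto\overline X$ preserves inclusions. We have $X\subseteq\overline X$ and $X^\perp\subseteq X^*\cup\overline X$.

We regard simplices of the Coxeter complex $\mathcal C$ as sets of vertices. The coset $W_J$ is the *standard* simplex $[J]=\{v_s:s\notin J\}$. The simplex $x=w[J]$ has *cotype* $J$ and stabilizer $W_x=wW_Jw^{-1}$. Put $E_x=wW_{J^\infty}w^{-1}$.

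Let $W^J$ be the set of minimal representatives of $W/W_J$. For $\sigma\in W^J$, the simplex $\sigma[J]$ is *$L$-dominant* if $\sigma$ has no left descent in $L$.

An *essential subgroup* of type $\Theta$ is a conjugate of $W_\Theta$, with $\Theta$ special. The letters $P,Q$ denote essential subgroups. These are the pointwise stabilizers of the faces of the Tits cone. The intersection of faces corresponds to $P\vee Q$, the smallest parabolic subgroup containing $P$ and $Q$. For a set $D$ of vertices, $D^P$ is the set of its $P$-fixed elements.

By [M2, Theorem 5.12 and Corollary 5.15], good actions of $\widehat G$ correspond bijectively, through an explicit formula, to families of maps $e_P:\mathcal C\to\mathcal C$ with the following properties. We write $e_\Theta=e_{W_\Theta}$.

* **(A1)** $e_1=\mathrm{id}$ and $e_Pe_Q=e_{P\vee Q}$.
* **(A2)** $we_Pw^{-1}=e_{wPw^{-1}}$ for $w\in W$.
* **(A3)** Each $e_P$ preserves inclusions.
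* **(A4)** $P$ fixes $e_Px$, and $e_Px=x$ if $P$ fixes $x$.
* **(A5)** If $x$ is $\Theta^\perp$-dominant, then $e_\Theta x$ is standard.

Mokler states (A5) for $(\Theta\cup\Theta^\perp)$-dominant $x$. This is equivalent, since $e_\Theta$ is constant on $W_\Theta$-orbits. We call these families good actions too. Mokler's first action is $m_Px=x^P$. His second action, $M$, is recalled in §2.

### The new results

**Theorem A.** Every good action satisfies
$$m_Px\subseteq e_Px\subseteq M_Px. \tag{1}$$
Conversely, (A1)–(A3) and (1) imply that $e$ is good. There is exactly one good action if and only if no component of $S$ has a proper nonspherical subset.

Let $T\subseteq S$, let $d:2^S\to2^S$ preserve inclusions, and put $L(J)=T\cap d(J)^\perp$. Call $(T,d)$ *admissible* if the following hold for all $J\subseteq S$.

* **(a)** $J^\infty\subseteq d(J)\subseteq J\subseteq d(J)\cup L(J)$.
* **(b)** If $\Xi\supseteq J^\infty$ is special and $u\in W_{L(J)}$ is minimal in $W_{\Xi^\perp}uW_J$, then
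$$d\big(\Xi\cup d(J)\cup(\Xi^\perp\cap uW_Ju^{-1})\big)=\Xi\cup d(J).$$

For example, $(T,\mathrm{id})$ is admissible for every $T$. Under condition (a), the following set is well defined:
$$D(w[J])=\{wuv_s: u\in W_{L(J)},\ s\notin d(J)\}. \tag{2}$$

**Theorem B.**

1. For every $A$ and every admissible pair, $e_Px=M_Px\cap D(x)$ defines a good action.
2. Suppose that $S$ is connected and simply laced, $|S|\ge2$, and $\overline X=X$ for every node and every edge $X$. Then this construction is a bijection from admissible pairs to good actions. In particular, the number of good actions is finite and at least $2^{|S|}$.
3. The proportion of simply laced diagrams on $n$ labelled nodes satisfying these hypotheses tends to $1$ as $n\to\infty$.

The pairs $(\emptyset,\mathrm{id})$ and $(S,J\mapsto J^\infty)$ give $m$ and $M$. An example for part 2 is the $3\times4$ board, with two cells adjacent when they share a row or a column.

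**Theorem C.** Suppose that $k^\perp$ is spherical for every node $k$; this holds for every hyperbolic $A$. Let $V$ be the set of vertices with infinite stabilizer. Good actions correspond bijectively to families of sets $D_J\subseteq V$, indexed by the spherical $J$, such that
$$W_JD_J=D_J,\qquad [J]\cap V\subseteq D_J,\qquad D_J\supseteq D_{J'}\ \text{ for }J\subseteq J'.$$
For $P\ne1$, the action is $e_P(w[J])=(wD_J)^P$ if $J$ is spherical, and $e_P(w[J])=m_P(w[J])$ otherwise.

**Theorem D.** Suppose that $S$ is connected and has a proper nonspherical subset.

1. A good action is determined by the values $e_\Xi(\sigma[J])$ with $\Xi$ special, $J\subseteq S$, and $\sigma\in W_{\overline X}$ for some edge $X$. Hence there are finitely many good actions if $\overline X$ is spherical for every edge $X$.
2. There are exactly $2^{\aleph_0}$ good actions if $\overline k$ is nonspherical for some node $k$. This holds if the diagram is a tree, such as $E_n$ with $n\geq10$, or if $A$ is hyperbolic.
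3. There are exactly $2^{\aleph_0}$ good actions if $a_{st}a_{ts}\ge4$ for some $s\ne t$.

These theorems do not list the good actions for every diagram. For connected diagrams they decide between "one", "finitely many" and "continuum", with one exception that I leave open. In that case all edges and all closures of nodes are spherical, but the closure of some edge is not.

## 2. Preliminaries

See [AB] for standard facts on Coxeter groups. "Root" will mean real coroot, and $\alpha_s$ denotes a simple one. Identifying $v_s$ with a fundamental weight gives a $W$-invariant integer pairing with $\langle v_s,\alpha_t\rangle=\delta_{st}$. A simplex has a sign $+$, $0$ or $-$ on each root. The sign is $0$ exactly when the corresponding reflection fixes the simplex.

A simplex $x$ is $L$-dominant exactly when it is nonnegative on all $\alpha_s$ with $s\in L$. In that case $W_L\cap W_x$ is generated by $L\cap W_x$. If $\sigma=a\sigma'$ with $a\in W_L$ and $\sigma'$ minimal in $W_L\sigma$, we call $a$ the *$L$-prefix* of $\sigma$. Then $\sigma'[J]$ is $L$-dominant.

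For $\tau\in W^N$ and $j\in S$, Deodhar's lemma says that $j\tau\in W^N$ or $\tau^{-1}j\tau\in W_N$. Moreover,
$$\tau^{-1}j\tau\in W_N,\quad j\notin\operatorname{supp}\tau\quad\Longrightarrow\quad j\in N\cap(\operatorname{supp}\tau)^\perp. \tag{3}$$
Indeed, comparing lengths gives $j\tau=\tau i$ with $i\in N$, and comparing supports gives $i=j$. So $\tau$ lies in the stabilizer of $\alpha_j$ in $W_{S\setminus j}$, which is $W_{j^\perp}$.

We use the following facts from [M2, Theorems 2.2 and 2.4, Corollary 2.3], which go back to Looijenga and Slodowy. The type of an essential subgroup is well defined. For special $\Theta$, the normalizer of $W_\Theta$ is $W_\Theta\times W_{\Theta^\perp}$, and
$$\text{the simplices fixed by }W_\Theta\text{ are the }u[J]\text{ with }u\in W_{\Theta^\perp},\ J\supseteq\Theta. \tag{4}$$

Consequently $P$ fixes $x$ if and only if $P\subseteq E_x$. The essential subgroups containing $W_\Theta$ are the $uW_\Xi u^{-1}$ with $u\in W_{\Theta^\perp}$ and $\Xi\supseteq\Theta$ special. For $P=wW_\Theta w^{-1}$ put $P^\perp=wW_{\Theta^\perp}w^{-1}$. Then $P\subseteq Q$ implies $Q^\perp\subseteq P^\perp$.

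In our notation, Mokler's second good action [M2, Theorems 2.4(b) and 4.12] is as follows. If $x$ is $\Theta^\perp$-dominant, then $W_\Theta\vee E_x=W_\Xi$ for some special $\Xi$, and
$$M_\Theta x=[\Xi\cup Z],\qquad Z=\Xi^\perp\cap W_x. \tag{5}$$
Here $Z$ is spherical, since $W_{Z^\infty}\subseteq E_x\subseteq W_\Xi$. By (4), a simplex $z$ with $E_z=Q$ is determined by its signs on the roots of $Q^\perp$. So (5) has the following reformulation.

**(M)** Put $Q=P\vee E_x$. Then $M_Px$ is the unique simplex $z$ with $E_z=Q$ that has the same signs as $x$ on the roots of $Q^\perp$.

Finally, let $e\ne e'$ be two families satisfying (A2). A *first difference* is a simplex $x=\sigma[J]$, with $\ell(\sigma)$ minimal, such that $e_\Xi x\ne e'_\Xi x$ for some special $\Xi$. By (A2) and minimality, for every special $\Theta$,
$$e_\Theta x=e'_\Theta x\quad\text{if $\sigma$ has a left descent in }\Theta\cup\Theta^\perp. \tag{6}$$

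## 3. Proofs of Theorems A and C

**Proof of Theorem A.** Let $e$ be good. Then $m_Px=e_Pm_Px\subseteq e_Px$.

For the upper bound we may assume that $P=W_\Theta$ and that $x$ is $\Theta^\perp$-dominant. With $\Xi,Z$ as in (5),
$$e_\Theta x=e_\Theta e_{E_x}x=e_\Xi x .$$
This simplex is standard and fixed by $W_\Xi$. By (A2) it is also fixed by $Z$. So it is a face of $[\Xi\cup Z]$.

Conversely, (1) implies (A4) and (A5), because $m$ and $M$ satisfy them.

It follows that there is exactly one good action if and only if $m=M$. Suppose that no component has a proper nonspherical subset. Then special sets are unions of components, essential subgroups are normal, and $M_\Theta[J]=[\Theta\cup J]=m_\Theta[J]$. Hence $m=M$.

Otherwise there are a special $\Theta$ and a node $t\notin\Theta\cup\Theta^\perp$. For $x=t[\emptyset]$ we have $v_t\in[\Theta]=M_\Theta x$ but $v_t\notin x$. ∎

**Proof of Theorem C.** The hypothesis says that $\Theta^\perp=\emptyset$ for every nonempty special $\Theta$. Suppose that $A$ is hyperbolic and that $k^\perp$ contains a connected nonspherical set. Adding an adjacent node gives a connected indefinite subdiagram omitting $k$, which is impossible. So hyperbolic matrices satisfy the hypothesis.

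Under the hypothesis every nonspherical set is special. By (4), the vertices fixed by any $P\neq1$ form a single simplex $F_P$, and $M_Px=F_{P\vee E_x}$. If $W_x$ is infinite, then $x=F_{E_x}$, so $M_Px=m_Px$. Every good action therefore agrees with $m$ on such simplices.

Given a good action and a spherical $J$, put
$$D_J=\{v\in V:v\in e_{W_v}[J]\}.$$
These sets have the three stated properties by (A2), (1) and (A3). If $1\neq P\subseteq W_v$, then $e_{W_v}[J]=m_{W_v}e_P[J]$. Hence $e_P[J]=D_J^P$.

Conversely, the stated formula satisfies (1), (A2) and (A3). It satisfies (A1) because, for $P\ne1$, the simplex $e_Px$ has infinite stabilizer, and so $e_Qe_Px=(e_Px)^Q=e_{P\vee Q}x$. The two constructions are mutually inverse. ∎

## 4. Proof of Theorem B(1)

At first assume only that $d$ preserves inclusions and satisfies (a). Then $D$ is equivariant, preserves inclusions, and satisfies $x\subseteq D(x)$. Thus $e_Px=M_Px\cap D(x)$ satisfies (1), (A2) and (A3), and $e_1=\mathrm{id}$.

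Let $x=\sigma[J]$ with $\sigma\in W^J$. Abbreviate $d(J),L(J)$ to $d,L$, and write
$$\sigma=\tau u,\qquad \tau\in W^{L\cup d},\quad u\in W_L .$$
The coset $\tau W_L$ meets $W_{S\setminus s}$ exactly when $s\notin\operatorname{supp}\tau$. Hence
$$v_s\in D(x)\iff s\notin d\cup\operatorname{supp}\tau. \tag{7}$$

**Lemma 1.** Let $P=W_\Theta$ and let $x$ be $\Theta^\perp$-dominant. Put
$$\Xi=\Theta\cup J^\infty\cup\operatorname{supp}\tau,\quad F=\Xi\cup d,\quad L'=T\cap F^\perp,\quad B=L'\cap W_x.$$
Then $\Xi$ is special, and
$$D(x)^P=\{wv_s:w\in W_{L'},\ s\notin F\},\qquad e_Px=[F\cup B].$$
Moreover, $F\cup B=F\cup(\Xi^\perp\cap uW_Ju^{-1})$.

*Proof.* Each component of $\operatorname{supp}\tau$ contains a left descent of $\sigma$, so it meets or is adjacent to $\Theta$. Hence $\Xi$ is special. By (3),
$$j\in\Theta^\perp\setminus F,\quad \tau^{-1}j\tau\in W_{L\cup d}\quad\Longrightarrow\quad j\in L'. \tag{8}$$

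Let $D'=\{wv_s:w\in W_{L'},\ s\notin F\}$. This set lies in $D([J])$ and is fixed pointwise by $W_F$, which contains $\tau$ and $P$. So $D'\subseteq D(x)^P$.

Conversely, let $v\in D(x)^P$. By (4), $v=av_s$ with $s\notin\Theta$ and $a\in W_{\Theta^\perp}$. Take $a$ minimal and induct on its length. If $a=1$, then $v\in D'$ by (7).

Otherwise $a$ has a left descent $j\in\Theta^\perp$, and $\langle v,\alpha_j\rangle<0$. The vertex $\tau^{-1}v\in W_Lv_s$ is then negative on the positive root $\tau^{-1}\alpha_j$. This forces $\tau^{-1}j\tau\in W_L$. Hence $jv\in D(x)^P$, and $jv\in D'$ by induction. Since $j$ moves $jv$, we have $j\notin F$. Now (8) gives $j\in L'$, so $v\in D'$.

Next, $E_x=\tau W_{J^\infty}\tau^{-1}\subseteq W_\Xi$. So (5) gives $M_Px=[\Xi_0\cup Z]$, where $\Theta\subseteq\Xi_0\subseteq\Xi$ and $Z=\Xi_0^\perp\cap W_x$. By (7), $e_Px=[F\cup Z]$. We have
$$B\subseteq\Xi^\perp\cap W_x\subseteq Z\subseteq F\cup B,$$
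where the last inclusion follows from (8). Finally, $\Xi^\perp\cap W_x=\Xi^\perp\cap uW_Ju^{-1}$ because $\tau\in W_\Xi$. ∎

The stabilizer of $[F\cup B]$ is $W_F\times W_B$. By equivariance we obtain the following for all $P$ and $x$.

**(R)** A reflection fixing $M_Px\cap D(x)$ either fixes $x$ or fixes $D(x)^P$ pointwise.

In Lemma 1, $u[J]=\tau^{-1}x$ is $\Xi^\perp$-dominant, so $(J,\Xi,u)$ is a triple as in (b). Every such triple occurs, with $\Theta=\Xi$ and $\tau=1$. By the lemma, $D(e_Px)=D(x)^P$ holds exactly when $d(F\cup B)=F$. Therefore (b) is equivalent to
$$D(e_Px)=D(x)^P\quad\text{for all }P,x. \tag{9}$$

Now assume (b). It remains to prove $e_Qy=e_{P\vee Q}x$ for $y=e_Px$. Since $P$ fixes $y$, we have $e_Qy=e_{P\vee Q}y$. We may therefore assume that $P=W_\Theta\subseteq Q=W_{\Theta'}$ and that $x=\sigma[J]$ is $\Theta'^\perp$-dominant.

The simplex $y$ is a face of $a[\emptyset]$, where $a$ is the $\Theta^\perp$-prefix of $\sigma$. So $y$ is also $\Theta'^\perp$-dominant. Apply Lemma 1 to $(Q,x)$ and to $(Q,y)$. By (9), $D(x)^Q=D(y)^Q$, so both applications have the same $F$ and $L'$.

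It suffices to show that $j\in L'$ fixes $x$ if and only if it fixes $y$. If $j$ fixes $x$, it fixes $y$, because it normalizes $P$. If $j$ fixes $y$, it fixes $x$ by (R), because it moves $v_j\in D(x)^P$. This proves (A1), and Theorem A applies. ∎

## 5. Proof of Theorem B(2) and B(3)

Let $X$ be a node or an edge. The hypothesis gives $X^\perp=X^*$ and $X^{\perp\perp}=X$. So every node outside $X\cup X^\perp$ is adjacent to $X^\perp$, and every set between $X^\perp$ and $S\setminus X$ is special. In particular, all vertex stabilizers are essential.

Given a good action $e$, define
$$\Delta(x)=\{v:v\in e_{W_v}x\},\qquad \delta(x)=\{s:v_s\notin\Delta(x)\},$$
$$T=\{k:kv_k\in\Delta([\emptyset])\},\qquad d(J)=\delta([J]).$$

Suppose first that $e$ comes from an admissible pair. Each $v\in D(x)$ is fixed by $E_x$, so $M_{W_v}x=\{v\}$. Thus $\Delta=D$, and these definitions recover the pair. This proves injectivity.

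Now let $e$ be arbitrary. The map $\Delta$ is equivariant and preserves inclusions, so $d$ preserves inclusions. By (1), $\Delta(x)$ contains $x$ and is fixed pointwise by $E_x$. Since $e_{W_v}e_P=e_{W_v}$ when $P$ fixes $v$, we get
$$\Delta(e_Px)=\Delta(x)^P,\qquad e_Px\subseteq M_Px\cap\Delta(x). \tag{10}$$
If $K$ contains $k^\perp$ and a neighbour of $k$, then $K$ is special and $K^\perp=\emptyset$. By (4),
$$\Delta([K])=[K]\quad\text{for such }K. \tag{11}$$

**Step 1.** *For every $k$-dominant $x$,*
$$kv_k\in\Delta(x)\iff k\in T\cap\delta(x)^\perp. \tag{12}$$

Both sides involve only vertices fixed by $W_{k^\perp}$. By (10) we may replace $x$ by $e_{k^\perp}x=[K]$, where $K\supseteq k^\perp$. There are three cases.

* If $K$ contains a neighbour of $k$, both sides are false by (11).
* If $K=k^\perp$, then $[K]=e_{k^\perp}[\emptyset]$, and both sides say that $k\in T$.
* If $K=k^\perp\cup k$, then $k$ preserves $\Delta([K])$. The left side is equivalent to $k\notin\delta([K])$, and hence to $k\in\delta([K])^\perp$. It implies $k\in T$, because $[K]\subseteq[\emptyset]$.

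**Step 2.** *Condition (a) holds, and $\Delta$ is the map $D$ of (2).*

The properties of $\Delta$ give $J^\infty\subseteq d(J)\subseteq J$. If $k\in J\setminus d(J)$, then $\Delta([J])$ contains $v_k$ and hence $kv_k$. So $k\in L(J)$ by (12). This proves (a).

By (12), for $k$-dominant $x$ we have
$$\delta(kx)=\begin{cases}\delta(x)&\text{if }k\in T\cap\delta(x)^\perp,\\ \delta(x)\cup k&\text{otherwise.}\end{cases}$$
In the notation of §4, we claim that $\delta(\sigma[J])=d\cup\operatorname{supp}\tau$. This holds for $\sigma=1$. Assume it for $x=\sigma[J]$, and let $k\sigma\in W^J$ be longer than $\sigma$.

If $k\tau\in W^{L\cup d}$, then $\tau$ is replaced by $k\tau$. In this case $k\notin T\cap\delta(x)^\perp$, since otherwise $k\tau=\tau k$ with $k\in L$. If $k\tau\notin W^{L\cup d}$, then $\tau$ is unchanged, and (3) shows that $k\in\delta(x)$ or $k\in T\cap\delta(x)^\perp$. In both cases the claim follows for $k\sigma$.

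By (7) and equivariance, $\Delta=D$.

**Step 3.** *We have $e=e'$, where $e'_Px=M_Px\cap D(x)$.*

Suppose not. Let $x=\sigma[J]$ be a first difference, with $e_\Xi x\ne e'_\Xi x$. By (6), $x$ is $\Xi^\perp$-dominant. So $e_\Xi x=[K]$ for some $K$, and by (10) there is $k\in K$ with $v_k\in e'_\Xi x$.

By (10), $k\notin d(K)$, so (a) gives $K^\infty\subseteq k^\perp$. Since $W_\Xi\vee E_x$ fixes $[K]$, it lies in $W_{k^\perp}$. As $v_k\in M_\Xi x$, formula (5) gives $kx\ne x$. It then gives $M_{k^\perp}x=[k^\perp]$, so $v_k\in e'_{k^\perp}x$.

On the other hand, $e_{k^\perp}x=e_{k^\perp}[K]$ is standard and fixed by $k$, while $v_k\in D(e_{k^\perp}x)$. By (11),
$$e_{k^\perp}x=[k^\perp\cup k],\qquad v_k\in D([k^\perp\cup k]). \tag{13}$$

By (6), $\sigma$ has no left descent in $k^\perp\cup k$. Also $\sigma\ne1$, since otherwise $kx\neq x$ would give $v_k\in m_{k^\perp}x$. So $\sigma$ has a left descent $s$ adjacent to $k$.

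Put $X=\{s,k\}$ and $y=e_{X^\perp}x$. By (6), $y=e'_{X^\perp}x$. Since $k$ moves both $x$ and $v_k$, property (R) gives $ky\ne y$.

Write $y=a[N]$, where $N\supseteq X^\perp$ and $a$ is the $X$-prefix of $\sigma$. As $W_X$ has type $A_2$, we have $a\in\{s,sk\}$. The equality $e_{k^\perp}y=[k^\perp\cup k]$ has two consequences.

* It gives $v_k\notin y$. Hence $a=sk$ or $k\in N$, and in either case $y=sk[N]$. Since $(sk)s(sk)^{-1}=k$ moves $y$, we have $s\notin N$.
* It shows that $E_y$ fixes $[k^\perp\cup k]$. The set $N\setminus X$ is special, so (4) gives $N\setminus X\subseteq k^\perp$.

Thus $y$ has the face $z=s[k^\perp\cup k]$. By (13), $v_k=sv_k\in D(z)$. Since $z$ is $k$-dominant, $e_{k^\perp}z=[K']$ for some $K'\supseteq k^\perp$. This simplex is fixed by $E_z=sW_{k^\perp}s$, and $s$ is adjacent to $k^\perp$, so $s\in K'$. By (10) and (11),
$$v_k\in D([K'])=[K']\subseteq e_{k^\perp}y=[k^\perp\cup k],$$
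a contradiction.

So $e=e'$. Now (10) gives (9), so (b) holds. This proves B(2).

**Proof of B(3).** Choose each edge independently with probability $1/2$. Fix $X$ with $|X|\le2$ and a node $t\notin X$. A given triple of other nodes forms a triangle in $X^\perp$ adjacent to $t$ with probability at least $2^{-10}$. Such a triangle lies in $X^*$, so it forces $t\notin\overline X$.

Disjoint triples give independent events. The closure hypothesis therefore fails with probability at most $n^3(1-2^{-10})^{\lfloor(n-3)/3\rfloor}$. The diagram is disconnected with probability at most $n^2(3/4)^{n-2}$. Both bounds tend to $0$. ∎

## 6. Proof of Theorem D

### Part 1

Suppose that good actions $e\neq e'$ agree on the stated values. Let $x=\sigma[J]$ be a first difference, with $e_\Xi x\ne e'_\Xi x$. By (6) and (A5), these two simplices are standard, say $[K]$ and $[K']$. We may assume that there is $k\in K\setminus K'$.

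Since $\sigma\ne1$, it has a left descent $s$. Put $\Theta=\{s,k\}^*$ if $s$ is adjacent to $k$, and $\Theta=k^*$ otherwise. In both cases $k\in\Theta^\perp$, $s\in\Theta\cup\Theta^\perp$, and $\Theta^\perp$ lies in the closure of an edge.

The simplex $e_\Theta[K]$ is fixed by $k$, so it omits $v_k$. But $v_k\in m_\Theta[K']\subseteq e'_\Theta[K']$. By (A1),
$$e_\Xi e_\Theta x\neq e'_\Xi e'_\Theta x .$$

By (6), $e_\Theta x=e'_\Theta x=a[N]$ for some $N$, where $a$ is the $\Theta^\perp$-prefix of $\sigma$. So $e_\Xi$ and $e'_\Xi$ differ at $a[N]$. Minimality forces $\sigma=a\in W_{\Theta^\perp}$, contrary to the assumed agreement. ∎

### An extension lemma

There are at most $2^{\aleph_0}$ good actions, since $W$ is countable. For the lower bounds we first construct actions on a subcomplex. For special $\Theta$, let $\mathcal C_\Theta$ consist of the simplices whose cotype contains $\Theta$. Both $m$ and $M$ preserve $\mathcal C_\Theta$.

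**Lemma 2.** Every family of maps $e_P:\mathcal C_\Theta\to\mathcal C_\Theta$ satisfying (A1)–(A3) and (1) extends to a good action.

*Proof.* Write $x=x'\sqcup x''$, where $x''$ consists of the vertices with type in $\Theta$. Put $e_Px=e_Px'\sqcup m_Px''$. This set lies between $m_Px$ and $M_Px$, so it is a simplex. Conditions (A1)–(A3) hold separately on the two parts. Apply Theorem A. ∎

### Part 2

Let $\Theta=k^*$ and $Y=\overline k$. We first arrange that $(S\setminus k)^\infty\supsetneq\Theta$.

If $\Theta\ne\emptyset$, this holds: by connectedness some node outside $\Theta$ is adjacent to it, and that node is not $k$. So it can fail only if $S\setminus k$ is spherical. In that case there are adjacent nodes $i,j$ with $S\setminus i$ spherical and $S\setminus j$ nonspherical. Then $j^*=\emptyset$ and $\overline j=S$, and we replace $k$ by $j$.

A nonspherical component of $Y$ not containing $k$ would lie in $k^*$, which is disjoint from $Y$. So the component of $Y$ containing $k$ is nonspherical. A proper standard parabolic subgroup of an infinite irreducible Coxeter group has infinite index [D, Proposition 4.2]. Hence $W_Yv_k$ is infinite.

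Choose any $U\subseteq W_Yv_k$ containing $v_k$. It is fixed pointwise by $W_\Theta$. On $\mathcal C_\Theta$ define
$$e_Py=(y\cup wU)^P\qquad\text{if }y=w[\Theta]\text{ and }P\not\subseteq W_y,$$
and put $e_Px=m_Px$ in all other cases.

In the displayed case, $e_Py$ is fixed by $Q=P\vee W_y$, whose type $\Xi$ strictly contains $k^*$. Thus $k\notin\Xi^\perp$. By (4) and (5), $Q$ fixes at most one vertex of type $k$, and such a vertex lies in $M_Py$. So $e_Py$ is a simplex satisfying (1).

Condition (A2) is clear. Condition (A3) holds because we have only enlarged values at maximal simplices of $\mathcal C_\Theta$. For (A1), a displayed value has cotype larger than $\Theta$, so $e_{P'}$ acts on it by taking $P'$-fixed vertices. If instead $P\subseteq W_y$, then $P$ fixes $y\cup wU$ pointwise, so $e_{P'}y=e_{P\vee P'}y$.

Lemma 2 now gives a good action. For $v\in W_Yv_k$ we have $E_v\not\subseteq W_\Theta$, so $v\in e_{E_v}[\Theta]$ exactly when $v\in U$. Different sets $U$ therefore give different actions.

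If $A$ is hyperbolic, then $\overline k=S$ for all $k$. If the diagram is a tree, root it. Choose $k$ so that the subtree $S_k$ consisting of $k$ and its descendants is nonspherical and minimal with this property. Each component of $k^\perp$ either lies in the spherical set $S_k\setminus k$ or lies in $S_k^\perp$. Hence $S_k\subseteq\overline k$. ∎

### Part 3

Let $X=\{s,k\}$ be nonspherical, and put $\Theta=X^*$ and $Y=\overline X$. By part 2 we may assume that $k^*\supsetneq\Theta$.

Choose a maximal spherical $J\subseteq Y$ and put $y=[\Theta\cup J]$. Then $E_y=W_\Theta$, and $E_x\supsetneq W_\Theta$ for every proper face $x$ of $y$. We shall modify $M$ on the orbit of $y$.

Every $Q\supsetneq W_\Theta$ can be written as
$$Q=wW_\Xi w^{-1},\qquad w\in W_Y\cap W^{\Xi^\perp},\quad \Xi^\perp\subseteq Y,\quad X\not\subseteq\Xi^\perp. \tag{14}$$

**A supply of reflections.** Consider the Bass–Serre tree [Se] of
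$$W_Y=W_{Y\setminus s}*_{W_{Y\setminus X}}W_{Y\setminus k}.$$
The $W_X$-translates of the base edge form a line, on which $W_X$ acts as the infinite dihedral group. An element fixing three consecutive edges of this line centralizes $W_X$. Indeed, for $N=Y\setminus X$,
$$W_N\cap sW_Ns\cap kW_Nk=W_{N\cap X^\perp}.$$

The group $W_J$ fixes an endpoint $o$ of the base edge. Choose a ray of the line starting at $o$. Let $\mathcal R_0$ consist of the $W_X$-conjugates $r$ of $k$ satisfying both conditions below.

* The point $p_r$ of the line fixed by $r$ lies on this ray, at distance at least $3$ from $o$.
* If $\beta$ is the positive root of $r$, then each of $\beta$, $s\beta$, $k\beta$ has both coefficients at least $2$.

The second condition excludes only finitely many reflections, so $\mathcal R_0$ is infinite.

Let $Q$ be as in (14), and suppose that $r\in\mathcal R_0\cap Q^\perp$. By (14), $Q^\perp$ fixes a point $q$ of the tree. The geodesic $[o,q]$ passes through $p_r$, the midpoint of $[o,ro]$. We deduce three facts.

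(i) The group $W_J\cap Q^\perp$ commutes with $r$, because it fixes $[o,p_r]$.

(ii) The only reflection of $W_X$ in $Q^\perp$ is $r$, because a product of two distinct ones is a translation.

(iii) If $u\in W_J$, $r'\in\mathcal R_0$ and $ur'u^{-1}\in Q^\perp$, then $ur'u^{-1}=r'=r$. Indeed, $[o,q]$ also passes through $up_{r'}$, so $u$ fixes the first three edges of the ray. It therefore commutes with $r'$, and (ii) applies.

By (5), $M_Qy=w[\Xi\cup Z]$ with $wW_Zw^{-1}=W_J\cap Q^\perp$. The root $\beta$ of $r$ is a nonnegative combination of the positive roots $w\alpha_j$ with $j\in\Xi^\perp$. Those that occur are supported on $X$, so (ii) gives $\beta=w\alpha_j$ for some $j$.

Since $r$ moves $o$, we have $j\notin Z$. By (i), $j$ commutes with $Z$. Deleting the vertex $v=wv_j$ from $M_Qy$ therefore gives a simplex $z$ with $E_z=Q$. Its signs on the roots of $Q^\perp$ are those of $y$, except that they vanish on $\pm\beta$.

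**The deleted vertex is not needed for monotonicity.** We claim that $v\notin M_Qx$ for every proper face $x$ of $y$. Otherwise $v$ is fixed by $E_x=W_{\Theta'}$, where $\Theta'\supsetneq\Theta$. By (4), $v=uv_j$ with $u\in W_{\Theta'^\perp}$.

As $X\not\subseteq\Theta'^\perp$, the $X$-prefix $a$ of $u$ lies in $\{1,s,k\}$. The vertex $av$ is $X$-dominant, so
$$1=\langle v,\beta\rangle=\langle av,a\beta\rangle$$
is a combination of two nonnegative integers with coefficients at least $2$. This is impossible, which proves the claim.

**The actions.** Choose any $\mathcal R\subseteq\mathcal R_0$. Call a root *marked* if its reflection is $W_J$-conjugate to a member of $\mathcal R$.

By the preceding construction, (iii) and $W_J$-symmetry, each $Q\supsetneq W_\Theta$ determines a face $z_Q$ of $M_Qy$ with $E_{z_Q}=Q$. Its signs on the roots of $Q^\perp$ are zero on the marked roots and agree with those of $y$ elsewhere. By (M) and the claim,
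$$M_Pz_Q=z_{P\vee Q},\qquad gz_Q=z_{gQg^{-1}}\ \ (g\in W_y),\qquad M_Qx\subseteq z_Q\ \ (x\subsetneq y). \tag{15}$$

Put $e_Py=z_{P\vee W_\Theta}$ for $P\not\subseteq W_\Theta$. Extend this equivariantly to the orbit of $y$, and put $e_Px=M_Px$ in all other cases on $\mathcal C_\Theta$.

If $e_Px\ne x$, then $E_{e_Px}$ has type strictly containing $\Theta$, so $e_Px$ is not in the orbit of $y$. The three statements in (15) therefore give (A1), (A2) and (A3), respectively. The third, applied to $x=m_Py$, also gives the lower bound in (1). Lemma 2 yields a good action.

Finally, let $r=wkw^{-1}\in\mathcal R_0$ with $w\in W_X$, and put $Q=wW_{k^*}w^{-1}$. Then $Q\supsetneq W_\Theta$ and $r\in Q^\perp$. By (iii), $e_Qy\ne M_Qy$ exactly when $r\in\mathcal R$. So different sets $\mathcal R$ give different actions. ∎
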